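\documentclass[10pt]{amsart}
\usepackage[margin=22mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\mL}{\mathcal L}
\newcommand{\bL}{\mathbf L}
\newcommand{\mP}{\mathcal P(\R^d)}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\bx}{\mathbf x}
\newcommand{\ha}{\hat a}
\newcommand{\eps}{\varepsilon}
\newcommand{\avg}{\frac1N\sum_{i=1}^N}
\newcommand{\dm}[1]{\frac{\delta #1}{\delta m}}

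\title[The convergence problem with nonlocal diffusions]{The convergence problem for mean field games with fractional and nonlocal diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q89, 91A16, 91A15, 60G52, 35R11}

\begin{document}

\begin{abstract}
We study the limit as $N\to\infty$ of Nash equilibria in Markov feedback strategies for $N$-player games driven by L\'evy noise of order $\alpha>1$. For $\alpha$-stable noise we find a transition at $\alpha=4/3$. If $\alpha>4/3$, then all limit points of approximate equilibria are weak solutions of the mean field game (MFG) system. This requires no monotonicity, no uniqueness, and no regularity of the strategies. If $\alpha<4/3$, then the statement is false, even for a smooth monotone game whose master equation has a smooth solution. Exact equilibria behave differently. For a large class of L\'evy operators of any order $\alpha>1$, we prove that the Nash system converges at the rate $1/N$, together with its gradient, whenever the master equation has a regular solution. No moments of the initial distribution are assumed.
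\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We investigate whether the mean field game (MFG) system
\begin{equation}\label{eq:MFG}
\begin{cases}
-\partial_tu-\mL u+H(x,Du)=F(x,m_t)&\text{in }(0,T)\times\R^d,\\
\partial_tm-\mL^*m-\Div(mD_pH(x,Du))=0&\text{in }(0,T)\times\R^d,\\
m|_{t=0}=m_0,\qquad u(T,x)=G(x,m_T),
\end{cases}
\end{equation}
describes the equilibria of games with many players when $\mL$ is a nonlocal operator, for instance $\mL=-(-\Delta)^{\alpha/2}$. In the $N$-player game the states evolve according to
\begin{equation}\label{eq:SDE}
dX^i_t=a^i(t,X^1_t,\dots,X^N_t)\,dt+dZ^i_t,\qquad i=1,\dots,N,
\end{equation}
where the $Z^i$ are independent L\'evy processes with generator $\mL$. Each player observes the positions of all the others and chooses an arbitrary Borel feedback $a^i$ with values in a compact set. Showing that equilibria of this game approach solutions of \eqref{eq:MFG} is known as the convergence problem.

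MFGs originate in the works of Lasry and Lions \cite{LL} and Huang, Malham\'e, and Caines \cite{HMC}. For Brownian noise there are two basic theorems on the convergence problem. Cardaliaguet, Delarue, Lasry, and Lions \cite{CDLL} proved that the Nash system converges at the rate $1/N$ when the master equation has a smooth solution. Lacker \cite{La} proved, without any monotonicity, that all limit points of approximate equilibria are weak (that is, possibly random) MFG equilibria. The second theorem was extended to common noise and to interaction through the controls in \cite{LLF,Dj}. Direct estimates for monotone Nash systems were obtained in \cite{CJR,JM}. For finite state spaces, where the players control jump rates, see \cite{BC,CP}.

For nonlocal diffusions the limit problem is by now well understood \cite{CG,EJ,EJP}. Jakobsen and Rutkowski \cite{JR} solved the master equation for L\'evy operators of order $\alpha>1$, with the convergence problem as the intended application. Their paper is our starting point. Liu and Zhang \cite{LZ} treat master equations with jumps of finite intensity on short time intervals. Benazzoli, Campi, and Di Persio \cite{BCD} address the converse question, and build approximate equilibria from an MFG solution with jumps. We do not know of any earlier convergence theorem for feedback equilibria of \eqref{eq:SDE} with pure jump noise.

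Both Brownian proofs break down in this setting. In \cite{CDLL} the gradient of the error is controlled by a quadratic variation, but the quadratic variation of a stable process controls only $\alpha/2<1$ derivatives. In \cite{La} Girsanov's theorem is used to show that few players can influence the crowd, a principle which has discrete counterparts in \cite{FLP,AS}. For pure jump noise a change of drift makes the law of the path singular, because the drift can be read off from the path. Markov strategies do not see the path, but the crowd might use its own positions as a memory.

We show that for stable noise the outcome depends on whether $\alpha$ is above or below $4/3$. Our main result, Theorem~\ref{th:main}, is the analogue of Lacker's theorem for Markov strategies and $\alpha>4/3$. Theorem~\ref{th:counter} shows that it fails for every $\alpha\in(1,4/3)$. The exponent can be guessed from the following heuristic computation. The statistic $\sum_jr\sin(X^j_t/r)$ responds at order one to the control of each player. Its martingale part has variance $Nr^{2-\alpha}$, which is small if $r\ll N^{-1/(2-\alpha)}$. In order to keep a record of this statistic, the crowd has to absorb its fluctuating drift, of size $N^{1/2}r^{1-\alpha}$, by means of $N$ bounded controls. This requires $r\gg N^{-1/(2\alpha-2)}$. The two conditions are compatible exactly when $\alpha<4/3$.

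The proof for $\alpha>4/3$ rests on two estimates. The first is a dimension-free entropy inequality for the \emph{time marginals} of controlled stable processes, which replaces Girsanov's theorem (Lemma~\ref{lem:entropy}). We prove it by semigroup interpolation in the manner of \cite{BGL}. A related mechanism, in which a perturbation is paid for by later noise, appears in \cite{AC}. The second is a decomposition of gradients over dyadic time scales (Proposition~\ref{prop:grad}). The scale $r$ contributes $r^{3/2-2/\alpha}$, which is summable exactly when $\alpha>4/3$. All estimates are made under the law of the equilibrium, so we never compare it with the law of a deviation.

The transition does not affect exact equilibria of games with a regular master equation. In Theorem~\ref{th:nash} we prove convergence of the Nash system for all the operators of \cite{JR}. As in \cite{CDLL}, we compare it with projections of the master field. The energy estimate is replaced by an $o(N)$ bound for the $\ell^1$ norm of the gradient. Hence, for $\alpha<4/3$, exact and approximate equilibria of the same game can have different limits.

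We do not settle the case $\alpha=4/3$. We do not consider common noise or path-dependent strategies, and our results on approximate equilibria are only for the fractional Laplacian.

Section~\ref{sec:prelim} contains the assumptions and the definition of the game. The Nash system is treated in Section~\ref{sec:nash}. In Section~\ref{sec:stable} we prove the estimates for stable processes, and in Section~\ref{sec:main} the main result. The counterexample is constructed in Section~\ref{sec:counter}.

\subsection{Summary of the main results}
\begin{itemize}
\item Convergence of approximate Markov equilibria for $\alpha>4/3$ -- Theorem~\ref{th:main}.
\begin{itemize}
\item No monotonicity, master equation, or moments are needed.
\item In the monotone case, the controls and the empirical measures converge to the MFG solution.
\end{itemize}
\item Failure of this convergence for all $\alpha\in(1,4/3)$, $d\geq1$, and $T>0$ -- Theorem~\ref{th:counter}.
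\item Convergence of the Nash system at the rate $1/N$, for nonlocal, local, and mixed operators of order $\alpha>1$ -- Theorem~\ref{th:nash}.
\item An entropy inequality for controlled stable processes, and a bound on the average influence of a player which is uniform over all feedbacks -- Lemma~\ref{lem:entropy} and Corollary~\ref{cor:influence}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

We equip $\mP$ with the bounded-Lipschitz metric $d_0$ and write $\langle\phi,m\rangle=\int\phi\,dm$. For $\bx=(x_1,\dots,x_N)\in\R^{Nd}$ we put
\[
m_\bx=\frac1N\sum_j\delta_{x_j},\qquad m^i_\bx=\frac1{N-1}\sum_{j\neq i}\delta_{x_j}.
\]
The point $\bx+z^{(j)}$ is obtained by adding $z$ to $x_j$. The operators $D_j$ and $\mL_j$ act in $x_j$, and $\bL=\sum_j\mL_j$. Constants $c,C$ never depend on $N$ or on the strategies. We write $\E_t$ for the conditional expectation given $\cF_t$, and we work on canonical spaces, so that regular conditional probabilities exist. A process $\xi$ \emph{has drift} $f$ if $\xi_t-\int_0^tf_s\,ds$ is a martingale.

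\subsection{Assumptions}\label{sec:assume}
The first three assumptions are in force throughout.
\begin{description}
\item[(K)] $\mL$ generates a L\'evy process $Z$ in $\R^d$. For some $\alpha\in(1,2]$, the law of $Z_t$ has a smooth density $K_t$ with $\|D^kK_t\|_{L^1}\leq C_kt^{-k/\alpha}$ for $k\geq1$ and $0<t\leq T$.
\item[(L)] The control set $A\subset\R^d$ is compact and convex. The function $L\colon\R^d\times A\to\R$ is bounded, $L$ and $D_aL$ are Lipschitz, and $L(x,\cdot)$ is strongly convex, uniformly in $x$.
\item[(F)] $F$ and $G$ are bounded and Lipschitz on $\R^d\times\mP$, and $\sup_m\|G(\cdot,m)\|_{C^2_b}<\infty$.
\end{description}
Condition (K) comes from \cite{EJ,JR}. It covers anisotropic, tempered, non-symmetric, and mixed local-nonlocal operators, see \cite[Section~2.6]{JR}.

We let $H(x,p)=\max_{a\in A}(-a\cdot p-L(x,a))$ and denote the maximizer by $\ha(x,p)=-D_pH(x,p)$. Both $H$ and $\ha$ are Lipschitz. The optimality gap $\gamma(x,a,p)=L(x,a)+a\cdot p+H(x,p)$ satisfies
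\begin{equation}\label{eq:gap}
c|a-\ha(x,p)|^2\leq\gamma(x,a,p)\leq C(1+|p|)|a-\ha(x,p)|,\qquad a\in A.
\end{equation}

The next three assumptions are used only where indicated.
\begin{description}
\item[(S)] $\mL=-(-\Delta)^{\alpha/2}$ with $\alpha\in(1,2)$. Its L\'evy measure is $\nu(dz)=c|z|^{-d-\alpha}dz$.
\item[(M)] $\langle F(\cdot,m)-F(\cdot,m'),m-m'\rangle\geq0$ for all $m,m'\in\mP$, and the same holds for $G$.
\item[(U)] The master equation
\begin{equation}\label{eq:master}
-\partial_tU-\mL_xU+H(x,D_xU)-\int\Big(\mL_y\dm U+\ha\big(y,D_xU(t,y,m)\big)\cdot D_y\dm U\Big)\,m(dy)=F(x,m),
\end{equation}
with $U(T)=G$, has a solution $U(t,x,m)$ with the following properties. The functions $U$, $\partial_tU$, $D_xU$, $D_x^2U$, $\dm U(t,x,m,y)$, $D_y\dm U$, and $D_y^2\dm U$ are bounded and continuous. The functions $D_xU$, $\dm U$, and $D_y\dm U$ are Lipschitz in $m$, uniformly in the other variables.
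\end{description}

\begin{remark}\label{rem:JR}
Condition (U) holds for the smooth monotone data of \cite[Theorem~6.2]{JR}, provided that the local bounds on the derivatives of the Hamiltonian in (H1) of that paper are assumed up to order five. Indeed, that theorem and \cite[Theorem~5.3]{JR} give everything except the Lipschitz continuity of $\dm U$ and $D_y\dm U$ in $m$. The latter is obtained in step~2 of the proof of \cite[Proposition~5.10]{JR}, where a footnote points out that the additional derivative turns the H\"older estimate into a Lipschitz one. We take $L$ to be the Lagrangian of their Hamiltonian, and $A$ to be a ball so large that the constraint is inactive for $|p|\leq\|D_xU\|_\infty+1$.
\end{remark}

\subsection{Mild solutions}
Let $P_t$ be the semigroup generated by $\bL$. For a bounded Borel $f$ and a bounded Lipschitz $g$, the \emph{mild solution} of $-\partial_tw-\bL w=f$, $w(T)=g$, is
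\[
w(t)=P_{T-t}g+\int_t^TP_{s-t}f(s)\,ds.
\]
By (K), $w$ is bounded and continuous, and $Dw$ is bounded and continuous on $\{t<T\}$. Under (S), $w$ is also $\frac1\alpha$-H\"older in time, because $w(t)=P_hw(t+h)+O(h)$. Mollification shows that $w$ is the only bounded continuous distributional solution. If $f$ depends on $Dw$ in a Lipschitz way, then Banach's fixed point theorem gives a unique mild solution, since $t^{-1/\alpha}$ is integrable. These facts are used only for fixed $N$.

\begin{lemma}\label{lem:ito}
\begin{enumerate}[label=(\alph*)]
\item Let $w$ be as above, and let $X_t=X_0+\int_0^tb_s\,ds+(Z^1_t,\dots,Z^N_t)$ with $b$ bounded and progressively measurable. Then $w(t,X_t)$ has drift $b_t\cdot Dw(t,X_t)-f(t,X_t)$.
\item For bounded Borel $a^i$, equation \eqref{eq:SDE} has a weak solution for every initial time and law. It is unique in law and Markov.
\end{enumerate}
\end{lemma}

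\begin{proof}
(a) For smooth data this is It\^o's formula. If $f_n\to f$ boundedly and pointwise, or if $g_n$ are mollifications of $g$, then $w_n\to w$ and $Dw_n\to Dw$ boundedly and pointwise on $\{t<T\}$. A monotone class argument gives the claim.

(b) Applying (a) with $f=a\cdot Dw$, we see that $\E_tg(X_T)=w(t,X_t)$ for every weak solution. As $T$ is arbitrary, this gives uniqueness and the Markov property. For existence, mollify $a$; the resulting laws are tight. If $f_n\geq0$ are uniformly bounded and tend to $0$ a.e., and $g=0$, then $w_n$ and $Dw_n$ tend to $0$ locally uniformly. By (a), $\E\int_0^Tf_n(t,X_t)\,dt\to0$, uniformly over drifts with a common bound. This allows us to pass to the limit in the drift term.
\end{proof}

\subsection{The stable heat kernel}
Assume (S). We use the classical bounds
\[
K_s(z)\asymp s(s^{1/\alpha}+|z|)^{-d-\alpha},\qquad|D^kK_s|\leq Cs^{-k/\alpha}K_s\quad(k=1,2),
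\]
see \cite{BJ}. For a Borel function $\theta\colon[0,\infty)\times\R^d\to A$, let $q^\theta_{t,t+s}(x,y)$ be the transition density of $dY=\theta(t,Y)\,dt+dZ$. It is given by the Duhamel series around $K$. By the gradient bound and the Chapman--Kolmogorov equation, the $n$-th term of the series is at most $(Cs^{1-1/\alpha})^nK_s(y-x)$ in absolute value. For $n\geq1$ its $x$-gradient is at most $s^{-1/\alpha}$ times this. Hence there is $s_*=s_*(d,\alpha,A)\in(0,1]$ such that, for $s\leq s_*$,
\begin{equation}\label{eq:q}
|q^\theta_{t,t+s}(x,y)-K_s(y-x)|+s^{1/\alpha}\big|D_x\big(q^\theta_{t,t+s}(x,y)-K_s(y-x)\big)\big|\leq Cs^{1-1/\alpha}K_s(y-x)\leq\tfrac12K_s(y-x).
\end{equation}
The same series in $\R^{Nd}$ shows that the solution of \eqref{eq:SDE} has a positive density at positive times.

\subsection{The $N$-player game}
A \emph{profile} is a tuple $a=(a^1,\dots,a^N)$ of Borel maps $[0,T]\times\R^{Nd}\to A$. Let $X$ solve \eqref{eq:SDE} with $X_0\sim m_0^{\otimes N}$, and write $a^i_t=a^i(t,X_t)$ and $m^N_t=m_{X_t}$. Player $i$ pays
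\[
J^i(a)=\E\Big[\int_0^T\big(L(X^i_t,a^i_t)+F(X^i_t,m^i_{X_t})\big)\,dt+G(X^i_T,m^i_{X_T})\Big].
\]
The profile is an \emph{$\eps$-equilibrium} if no player $i$ can lower $J^i$ by more than $\eps$ by changing $a^i$. It is an \emph{exact equilibrium} if $\eps=0$.

Given a profile, let $v^i$ be the mild solution of
\begin{equation}\label{eq:BR}
-\partial_tv^i-\bL v^i+H(x_i,D_iv^i)-\sum_{j\neq i}a^j\cdot D_jv^i=F(x_i,m^i_\bx),\qquad v^i(T,\bx)=G(x_i,m^i_\bx),
\end{equation}
and put $\gamma^i_t=\gamma(X^i_t,a^i_t,D_iv^i(t,X_t))$. By Lemma~\ref{lem:ito},
\begin{equation}\label{eq:vdrift}
v^i(t,X_t)\quad\text{has drift}\quad\gamma^i_t-L(X^i_t,a^i_t)-F(X^i_t,m^i_{X_t}).
\end{equation}
Note that $v^i$ does not depend on $a^i$. It is therefore the value of the best response of player $i$, which is $\ha(x_i,D_iv^i)$. In particular $|v^i|\leq C$, and
\begin{equation}\label{eq:epsNash}
a\text{ is an $\eps$-equilibrium}\iff\E\int_0^T\gamma^i_t\,dt\leq\eps\quad\text{for all }i.
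\end{equation}

\section{Convergence of the Nash system}\label{sec:nash}

The \emph{Nash system} is \eqref{eq:BR} for $i=1,\dots,N$, with $a^j=\ha(x_j,D_jv^j)$. In this section $\mL$ is any operator satisfying (K).

\subsection{Linear equations with mean field drift}
Let $|f|_\lambda=\sup_{t,\bx}e^{-\lambda(T-t)}|f(t,\bx)|$. The first estimate below uses the smoothing in one variable, whatever the other variables do. This idea also appears in \cite{KP}.

\begin{lemma}\label{lem:linear}
Let $b=(b_1,\dots,b_N)$ be Borel, with $|b_j|\leq C_0$ and
\begin{equation}\label{eq:mfLip}
|b_j(t,\bx)-b_j(t,\bx')|\leq C_0\Big(|x_j-x_j'|+\frac1N\sum_l|x_l-x_l'|\wedge1\Big).
\end{equation}
Let $w$ be the mild solution of $-\partial_tw-\bL w-b\cdot Dw=f$, $w(T)=0$. Then $\|w\|_\infty\leq T\|f\|_\infty$, and for $\lambda\geq\lambda_0$,
\[
\max_k|D_kw|_\lambda\leq C\lambda^{1/\alpha-1}|f|_\lambda,\qquad\Big\|\sum_k|D_kw|\Big\|_\infty\leq N\omega_N\|f\|_\infty.
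\]
Here $\lambda_0$, $C$, and the sequence $\omega_N\to0$ depend only on $C_0$, $T$, and $\mL$.
\end{lemma}

\begin{proof}
The bound on $w$ follows from Lemma~\ref{lem:ito}. Fix $(t,\bx)$ and $k$, and let $\mathcal M(t)=\max_j\|D_jw(t)\|_\infty$.

1) {\em Freezing one variable.} Let $\widetilde X^k_{t+s}=y+Z^k_s$. Let $(\widetilde X^j)_{j\neq k}$ start from $(x_j)_{j\neq k}$ at time $t$ and have the drifts $\tilde b_j$, obtained from $b_j$ by freezing the $k$-th argument at $x_k$. These coordinates depend on neither $y$ nor $Z^k$. With $\tilde b_k=0$, Lemma~\ref{lem:ito} gives
\[
w(t,\widetilde X_t)=\E\Big[w(t+s,\widetilde X_{t+s})+\int_0^s\tilde f(t+r,\widetilde X_{t+r})\,dr\Big],\qquad\tilde f=f+(b-\tilde b)\cdot Dw.
\]
By \eqref{eq:mfLip} we have $|\tilde f|\leq|f|+C\mathcal M$. Let $\zeta^k_s=-(D\log K_s)(Z^k_s)$, so that $\E\zeta^k_s=0$ and $\E|\zeta^k_s|\leq Cs^{-1/\alpha}$. Differentiating in $y$ at $y=x_k$, we get
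\begin{equation}\label{eq:frozen}
\big|D_kw(t,\bx)-\E[w(t+s,\widetilde X_{t+s})\zeta^k_s]\big|\leq C\int_0^sr^{-1/\alpha}\big(\|f(t+r)\|_\infty+\mathcal M(t+r)\big)\,dr.
\end{equation}
The choice $s=T-t$ gives $|\mathcal M|_\lambda\leq C\lambda^{1/\alpha-1}(|f|_\lambda+|\mathcal M|_\lambda)$. The first estimate follows, and in particular $\mathcal M\leq C\|f\|_\infty$.

2) {\em Summing over $k$.} Let $X$ start from $(t,\bx)$ with drift $b$ and the same noises. By \eqref{eq:mfLip} and Gr\"onwall's inequality, $\sum_j|X^j_{t+s}-\widetilde X^j_{t+s}|\leq Cs$. We may thus replace $\widetilde X$ in \eqref{eq:frozen} by $X$, which does not depend on $k$, at the cost of $Cs^{1-1/\alpha}\|f\|_\infty$. Therefore
\[
\sum_k|D_kw(t,\bx)|\leq\|f\|_\infty\Big(T\sup_{|n_k|\leq1}\E\Big|\sum_kn_k\cdot\zeta^k_s\Big|+CNs^{1-1/\alpha}\Big).
\]
If $s>T-t$, this still holds, by \eqref{eq:frozen} with $T-t$ in place of $s$. For fixed $s$ the $\zeta^k_s$ are i.i.d., integrable, and centered. Splitting each of them into a bounded centered part and a part that is small in $L^1$, we see that the supremum is $o(N)$. We let $N\to\infty$ and then $s\to0$.
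\end{proof}

\subsection{The convergence theorem}
Under (U) we put $u^i(t,\bx)=U(t,x_i,m^i_\bx)$. We let $\bar m$ be the MFG flow, that is, the flow of laws of the McKean--Vlasov process with drift $\ha(x,D_xU(t,x,\bar m_t))$, noise $Z$, and initial law $m_0$.

\begin{theorem}\label{th:nash}
Assume {\rm(K), (L), (F)}, and {\rm(U)}. For all large $N$ the Nash system has a unique mild solution, and
\[
\|v^i-u^i\|_\infty+\|D_jv^i-D_ju^i\|_\infty\leq\frac CN,\qquad1\leq i,j\leq N.
\]
The profile $a^i=\ha(x_i,D_iv^i)$ is an exact equilibrium, and for this profile $\sup_td_0(m^N_t,\bar m_t)\to0$ in probability. Under {\rm(S)} it is the only exact equilibrium, up to Lebesgue null sets.
\end{theorem}

\begin{proof}
1) {\em The projections almost solve the system.} Let $j\neq i$. Moving $x_j$ by $z$ moves $m^i_\bx$ by at most $C(|z|\wedge1)/N$. By the fundamental theorem of calculus and the Lipschitz bounds in (U),
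\[
u^i(t,\bx+z^{(j)})-u^i(t,\bx)=\frac1{N-1}\Big[\dm U(t,x_i,m^i_\bx,x_j+z)-\dm U(t,x_i,m^i_\bx,x_j)\Big]+O\Big(\frac{|z|^2\wedge1}{N^2}\Big).
\]
Hence $D_ju^i=\frac1{N-1}D_y\dm U$, which is Lipschitz in $x_j$, and $\mL_ju^i=\frac1{N-1}\mL_y\dm U+O(N^{-2})$ a.e. Put $b_j=\ha(x_j,D_ju^j)$. This drift satisfies \eqref{eq:mfLip}. Since $d_0(m^i_\bx,m^j_\bx)\leq C/N$, equation \eqref{eq:master} shows that $u^i$ is a mild solution of
\[
-\partial_tu^i-\bL u^i+H(x_i,D_iu^i)-\sum_{j\neq i}b_j\cdot D_ju^i=F(x_i,m^i_\bx)+r^i,\qquad\|r^i\|_\infty\leq C_1/N.
\]

2) {\em Fixed point.} Given $f=(f^1,\dots,f^N)$, let $w^i$ be the solution from Lemma~\ref{lem:linear} with source $f^i$. Then $v=u+w$ solves the Nash system if $f=\Xi(f)$, where
\begin{align*}
\Xi(f)^i={}&-r^i-\big[H(x_i,D_iu^i+D_iw^i)-H(x_i,D_iu^i)+b_i\cdot D_iw^i\big]\\
&+\sum_{j\neq i}\big[\ha(x_j,D_ju^j+D_jw^j)-b_j\big]\cdot(D_ju^i+D_jw^i).
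\end{align*}
Consider the ball $\max_i|f^i|_\lambda\leq2C_1/N$. On this ball, Lemma~\ref{lem:linear} gives $|D_jw^j|\leq C_\lambda/N$ and $\sum_j|D_jw^i|\leq C_\lambda\omega_N$. Moreover, $\sum_{j\neq i}|D_ju^i|\leq C$. Applying the lemma to differences as well, we find that $\Xi$ is Lipschitz on the ball with constant $C\lambda^{1/\alpha-1}+C_\lambda\omega_N$. This is at most $1/2$ if we take first $\lambda$ and then $N$ large. Since $\Xi(0)=-r$, the map $\Xi$ has a fixed point in the ball, and the estimate follows. For fixed $N$, uniqueness follows from the singular Gr\"onwall inequality, because mild solutions have bounded gradients.

3) {\em Equilibria.} The profile is an exact equilibrium by \eqref{eq:epsNash}. The control $a^i_t$ differs by $O(1/N)$ from $\ha(X^i_t,D_xU(t,X^i_t,m^N_t))$, which is a bounded Lipschitz function of $(X^i_t,m^N_t)$. The classical synchronous coupling \cite{Sz} then gives $m^N\to\bar m$.

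Now assume (S) and let $a$ be any exact equilibrium. Since $X_t$ has a positive density, \eqref{eq:epsNash} and \eqref{eq:gap} give $a^i=\ha(x_i,D_iv^i)$ a.e., with $v^i$ from \eqref{eq:BR}. Thus these $v^i$ solve the Nash system, and uniqueness applies.
\end{proof}

\section{Dimension-free estimates for controlled stable processes}\label{sec:stable}

From now on we assume (S). In this section $X^j_t=X^j_0+\int_0^ta^j_s\,ds+Z^j_t$, where the $a^j$ are arbitrary progressively measurable processes with values in $A$. We fix $a_0\in A$ and continue the process beyond $T$ with $a^j_t=a_0$.

A \emph{reference drift} is a map $\theta\colon[0,\infty)\times\R^d\to A$ which is a step function of $t$, is of class $C^\infty_b$ in $x$, and equals $a_0$ for $t>T$. We write $Q^\theta_{t,t'}$ for the transition operator of $N$ independent particles with drift $\theta$. Its kernel is $\prod_jq^\theta_{t,t'}(x_j,y_j)$. Constants without a subscript do not depend on $\theta$.

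\subsection{An entropy inequality for time marginals}

\begin{lemma}\label{lem:entropy}
Let $\alpha\in(1,2)$ and $s\leq s_*$. Let $\theta$ be a reference drift and $\phi\in C^\infty_b(\R^{Nd})$. Then
\begin{equation}\label{eq:pathwise}
\phi(X_{t+s})\leq\log Q^\theta_{t,t+s}e^\phi(X_t)+C\int_0^s(s-r)^{1-2/\alpha}\sum_j|a^j_{t+r}-\theta(t+r,X^j_{t+r})|^2\,dr+M,
\end{equation}
where $\E_tM=0$ and $\E_t|M|\leq C_\theta N^{1/\alpha}\max_j\|D_j\phi\|_\infty$. The inequality obtained by applying $\E_t$ holds for all bounded Borel $\phi$.
\end{lemma}

By the variational formula for entropy, the last assertion bounds the relative entropy of the conditional law of $X_{t+s}$ with respect to $Q^\theta_{t,t+s}(X_t,\cdot)$. Formally, for $\alpha=2$ it becomes the bound given by Girsanov's theorem.

\begin{proof}
1) {\em Interpolation.} We may take $t=0$. We drop $\theta$ from the notation and let $\mathcal A_r=\bL+\sum_j\theta(r,x_j)\cdot D_j$. Put $\ell_\tau=\log Q_{\tau,s}e^\phi$ and $\Phi(v)=e^v-1-v$. Then
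\[
(\partial_\tau+\mathcal A_\tau)\ell_\tau=-\sum_j\mathcal E^j_\tau,\qquad\mathcal E^j_\tau(\bx)=\int\Phi\big(\ell_\tau(\bx+z^{(j)})-\ell_\tau(\bx)\big)\,\nu(dz).
\]
For $r\in[0,s]$ let $\tau=(r+s)/2$ and $\sigma=(s-r)/2$, and define $\psi_r=Q_{r,\tau}\ell_\tau$. This function is smooth in space and piecewise $C^1$ in time, with bounded derivatives. We have $\psi_s=\phi$, and $\psi_0\leq\log Q_{0,s}e^\phi$ by Jensen's inequality. The forward and backward Kolmogorov equations give
\begin{equation}\label{eq:psi}
(\partial_r+\mathcal A_r)\psi_r=-\frac12\sum_jQ_{r,\tau}\mathcal E^j_\tau.
\end{equation}

2) {\em The right-hand side of \eqref{eq:psi} controls the gradient.} We claim that
\begin{equation}\label{eq:claim}
|D_j\psi_r|^2\leq C\sigma^{1-2/\alpha}Q_{r,\tau}\mathcal E^j_\tau.
\end{equation}
By Jensen's inequality it suffices to prove this when all arguments of $\ell_\tau$ except the $j$-th are frozen. Call the resulting function $\ell(y)$, and let $k(y)=K_\sigma(y-x_j)$. Since $s-\tau=\sigma$, estimate \eqref{eq:q} gives $|D\ell|\leq C\sigma^{-1/\alpha}$. As $K_1$ has a first moment,
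\[
B:=\iint|\ell(y')-\ell(y)|\,k(y)k(y')\,dy\,dy'\leq C.
\]
Since $\int D_xq_{r,\tau}(x_j,y)\,dy=0$, estimate \eqref{eq:q} also gives
\[
\Big|\int\ell(y)D_xq_{r,\tau}(x_j,y)\,dy\Big|\leq C\sigma^{-1/\alpha}B.
\]
The function $\Phi_0(v)=\Phi(-v)$ is convex on $[0,\infty)$. It is at least $cv^2$ on bounded intervals, and $\Phi_0(|v|)\leq\Phi(v)$ for all real $v$. By Jensen's inequality and symmetry,
\[
cB^2\leq\Phi_0(B)\leq2\iint_{|y'-x_j|\geq|y-x_j|}\Phi\big(\ell(y')-\ell(y)\big)\,k(y)k(y')\,dy\,dy'.
\]
On the domain of integration $|y'-y|\leq2|y'-x_j|$, so $k(y')\leq C\sigma|y'-y|^{-d-\alpha}$. Moreover, $k(y)\leq2q_{r,\tau}(x_j,y)$. Hence $B^2\leq C\sigma\int q_{r,\tau}(x_j,y)\mathcal E^j_\tau(y)\,dy$, which proves \eqref{eq:claim}.

3) {\em Conclusion.} By \eqref{eq:psi}, \eqref{eq:claim}, and Young's inequality, the drift of $\psi_r(X_r)$ is
\[
\sum_j\Big[\big(a^j_r-\theta(r,X^j_r)\big)\cdot D_j\psi_r-\frac12Q_{r,\tau}\mathcal E^j_\tau\Big]\leq C\sigma^{1-2/\alpha}\sum_j|a^j_r-\theta(r,X^j_r)|^2.
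\]
This gives \eqref{eq:pathwise}, where $M$ is the martingale part of $\psi_r(X_r)$ at time $s$.

Suppose that $|D_j\phi|\leq\Lambda$ for all $j$. Synchronous coupling of the reference particles gives $|D_j\psi_r|\leq C_\theta\Lambda$. We split $M$ according to whether the jump of the noise is smaller or larger than $\rho$. Estimating the first part in $L^2$ and the second in $L^1$, we get
\[
\E_0|M|\leq C_\theta\Lambda\big((N\rho^{2-\alpha})^{1/2}+N\rho^{1-\alpha}\big),
\]
and we take $\rho=N^{1/\alpha}$. Finally, the inequality for conditional expectations is preserved under bounded pointwise limits of $\phi$, so it extends to all bounded Borel functions.
\end{proof}

Without monotonicity the limit can be random, so we also need random reference drifts. Let $\cT$ be a finite set of reference drifts and let $\delta>0$. A $\cT$-valued random variable $\Theta$ is \emph{$\delta$-predictable} if its restriction to $[0,t+\delta]$ is $\cF_t$-measurable for each $t\geq0$. For such $\Theta$ we put
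\[
\mathcal R(t)=\avg\E|a^i_t-\Theta(t,X^i_t)|^2.
\]

\begin{lemma}\label{lem:random}
Let $\Theta$ be $\delta$-predictable and $s\leq s_*$. There is a function $\kappa_s\geq0$ with $\int_0^s\kappa_s\leq Cs^{2-2/\alpha}$ such that the following holds for all $t\geq0$. If $\phi_\theta(\omega,\bx)$, $\theta\in\cT$, are bounded and $\cF_t\otimes\mathcal B(\R^{Nd})$-measurable, then
\[
\frac1N\E\Big[\phi_\Theta(X_{t+s})-\log Q^\Theta_{t,t+s}e^{\phi_\Theta}(X_t)\Big]\leq\int_0^s\kappa_s(r)\mathcal R(t+r)\,dr+C_{\cT,\delta}N^{1/\alpha-1}.
\]
The last term can be omitted if $s\leq\delta$ and $\phi_\Theta$ is itself $\cF_t\otimes\mathcal B(\R^{Nd})$-measurable.
\end{lemma}

\begin{proof}
The final assertion is Lemma~\ref{lem:entropy}, applied conditionally on $\cF_t$. In general, we normalize so that $Q^\theta_{t,t+s}e^{\phi_\theta}(X_t)=1$ for each $\theta$. Let $\bar\phi_\theta=\log\sum_{\theta'}e^{\phi_{\theta'}}$, where the sum is over those $\theta'\in\cT$ which agree with $\theta$ on $[0,t+s]$. Then $\bar\phi_\theta\geq\phi_\theta$ and $Q^\theta_{t,t+s}e^{\bar\phi_\theta}(X_t)\leq|\cT|$. Moreover, $\bar\phi_\theta$ depends only on the restriction of $\theta$ to $[0,t+s]$. If $s\leq\delta$, we conclude by applying the final assertion to $\bar\phi$.

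If $s>\delta$, put $t'=t+s-\delta$ and $\phi'_\theta=\log Q^\theta_{t',t+s}e^{\bar\phi_\theta}$. Lemma~\ref{lem:entropy}, applied conditionally on $\cF_{t'}$, gives
\[
\E\bar\phi_\Theta(X_{t+s})\leq\E\phi'_\Theta(X_{t'})+CN\int_{s-\delta}^s(s-r)^{1-2/\alpha}\mathcal R(t+r)\,dr.
\]
By \eqref{eq:q} we have $|D_j\phi'_\theta|\leq C\delta^{-1/\alpha}$. After a mollification which changes $\phi'_\theta$ by at most $1$, we may assume that it is smooth. For each $\theta\in\cT$ we apply \eqref{eq:pathwise} to $\phi'_\theta$ on $[t,t']$, and we denote the last term by $M^\theta$. These inequalities hold almost surely, so we may set $\theta=\Theta$ in them. Since $\E M^\Theta\leq\sum_\theta\E|M^\theta|\leq C_{\cT,\delta}N^{1/\alpha}$, we obtain
\[
\E\phi'_\Theta(X_{t'})\leq CN\int_0^{s-\delta}(s-\delta-r)^{1-2/\alpha}\mathcal R(t+r)\,dr+C_{\cT,\delta}N^{1/\alpha}.
\]
The two estimates together give the lemma.
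\end{proof}

\subsection{Decomposition of gradients}
Fix $\lambda\geq0$. For a family $h=(h^i_t)_{i\leq N}$ of processes, let
\[
\|h\|_p^p=\avg\E\int_0^Te^{\lambda t}|h^i_t|^p\,dt.
\]
If $h$ vanishes after $T$, then $\|h_{\cdot+r}\|_p\leq\|h\|_p$ for $r\geq0$.

Let $w^1,\dots,w^N$ be mild solutions, with arbitrary bounded sources, which vanish at $T$. We extend them by zero for $t>T$. Let $f^i$ be the drift of $w^i_t=w^i(t,X_t)$, and put $\Delta_sw^i_t=w^i_{t+s}-w^i_t$. We have
\[
\E|\Delta_sw^i_t|^2=\E|w^i_{t+s}|^2-\E|w^i_t|^2-2\E\Big[w^i_t\int_0^sf^i_{t+r}\,dr\Big].
\]
Integration against $e^{\lambda t}$ gives the energy inequality
\begin{equation}\label{eq:energy}
\|\Delta_sw\|_2^2+(1-e^{-\lambda s})\|w\|_2^2\leq2\int_0^s\|w\,f_{\cdot+r}\|_1\,dr.
\end{equation}

Let $\Theta$ be $\delta$-predictable. For $s\leq s_*$ we define, suppressing $t$,
\[
\zeta^i_s=(D_x\log q^\Theta_{t,t+s})(X^i_t,X^i_{t+s}),\qquad\tilde\zeta^i_s=-(D\log K_s)(Z^i_{t+s}-Z^i_t),\qquad S^i_s=\E_t[\Delta_sw^i_t\,\zeta^i_s].
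\]
By \eqref{eq:q}, the bound $|D^2\log K_s|\leq Cs^{-2/\alpha}$, and the boundedness of $A$,
\begin{equation}\label{eq:score}
|\zeta^i_s|+|\tilde\zeta^i_s|\leq Cs^{-1/\alpha},\qquad|\zeta^i_s-\tilde\zeta^i_s|\leq Cs^{1-2/\alpha}.
\end{equation}
The vector $S^i_s$ represents the gradient $D_iw^i$ as seen on the time scale $s$.

\begin{proposition}\label{prop:grad}
Let $\alpha>4/3$. Assume that $\|\Delta_rw\|_2^2\leq r\mathfrak E$ for all $r>0$. Then for $s\leq s_*$ and $t<T$,
\[
|D_iw^i(t,X_t)-S^i_s|\leq C\,\E_t\int_0^sr^{-1/\alpha}|f^i_{t+r}|\,dr+W^i_t,
\]
where
\[
\|W\|_1\leq Cs^{3/2-2/\alpha}(\mathfrak E\,\mathfrak D)^{1/2},\qquad\mathfrak D=\int_0^Te^{\lambda t}\mathcal R(t)\,dt+C_{\cT,\delta,\lambda}N^{1/\alpha-1}.
\]
The constant $C$ depends only on $d$, $\alpha$, and $A$.
\end{proposition}

\begin{proof}
1) {\em Telescoping.} Fix $N$ and $t<T$. As $r\to0$, the regularity of mild solutions gives
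\[
\Delta_rw^i_t=c_r+\sum_jD_jw^i(t,X_t)\cdot(Z^j_{t+r}-Z^j_t)+o(r^{1/\alpha})
\]
in conditional $L^1$, where $c_r=w^i(t+r,X_t)-w^i(t,X_t)=O(r^{1/\alpha})$. We have $\E_t\tilde\zeta^i_r=0$ and $\E_t[\tilde\zeta^i_r\otimes(Z^j_{t+r}-Z^j_t)]=\delta_{ij}I_d$. Together with \eqref{eq:score}, this shows that $S^i_r\to D_iw^i(t,X_t)$. It is therefore enough to sum the differences
\begin{equation}\label{eq:telescope}
S^i_{2r}-S^i_r=\E_t\big[\Delta_{2r}w^i_t\,(\zeta^i_{2r}-\zeta^i_r)\big]+\E_t\Big[\zeta^i_r\int_r^{2r}f^i_{t+r'}\,dr'\Big]
\end{equation}
over $r=s/2,s/4,\dots$ By \eqref{eq:score}, the second terms add up to at most the integral in the statement. Denote the first term by $W^{i,r}_t$, and put $W^i_t=\sum_r|W^{i,r}_t|$.

2) {\em A test function adapted to the bridges.} For $\theta\in\cT$ let
\[
\xi^i_\theta(\bx',\bx'')=D_x\log q^\theta_{t,t+2r}(X^i_t,x''_i)-D_x\log q^\theta_{t,t+r}(X^i_t,x'_i).
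\]
Suppose that $(\bx',\bx'')$ are the positions at times $t+r$ and $t+2r$ of independent particles with drift $\theta$, started from $X_t$. Conditionally on $\bx''$, the $\xi^i_\theta$ are then independent and bounded by $Cr^{-1/\alpha}$. They are also conditionally centered, because
\[
\int D_xq^\theta_{t,t+r}(x,x')\,q^\theta_{t+r,t+2r}(x',x'')\,dx'=D_xq^\theta_{t,t+2r}(x,x'').
\]
Choose $\cF_t$-measurable unit vectors $n^i$ with $n^i\cdot W^{i,r}_t=|W^{i,r}_t|$, and let $h^i(\bx'')=(w^i(t+2r,\bx'')-w^i_t)\,n^i$. It is essential that $h^i$ does not depend on $\bx'$. For $\mu>0$ put
\[
\phi_\theta(\bx',\bx'')=\mu\sum_ih^i(\bx'')\cdot\xi^i_\theta(\bx',\bx'')-C_2\mu^2r^{-2/\alpha}\sum_i|h^i(\bx'')|^2.
\]
We apply Hoeffding's lemma conditionally on $\bx''$. For a suitable $C_2=C_2(d,\alpha,A)$, it shows that $e^{\phi_\theta}$ has expectation at most $1$ under the law of the independent particles.

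3) {\em Passing to the true law.} We use Lemma~\ref{lem:random} twice. On $[t+r,t+2r]$ we apply it to $\phi_\theta(X_{t+r},\cdot)$. On $[t,t+r]$ we apply it to $\bx'\mapsto\log\big(Q^\theta_{t+r,t+2r}e^{\phi_\theta(\bx',\cdot)}\big)(\bx')$. Adding the results and using step 2, we get
\[
\frac1N\E\phi_\Theta(X_{t+r},X_{t+2r})\leq\int_0^r\kappa_r(r')\big(\mathcal R(t+r')+\mathcal R(t+r+r')\big)\,dr'+C_{\cT,\delta}N^{1/\alpha-1}\mathbf 1_{\{2r>\delta\}}.
\]
The indicator is justified because $\phi_\Theta$ is known at time $t$ when $2r\leq\delta$. It is bounded by $(2r/\delta)^{2-2/\alpha}$. We multiply by $e^{\lambda t}$, integrate over $[0,T]$, and recall that $\mathcal R=0$ after $T$. This yields
\[
\mu\|W^{\cdot,r}\|_1\leq C_2\mu^2r^{-2/\alpha}\|\Delta_{2r}w\|_2^2+Cr^{2-2/\alpha}\mathfrak D\leq C\mu^2r^{1-2/\alpha}\mathfrak E+Cr^{2-2/\alpha}\mathfrak D.
\]
Optimizing in $\mu$, we find that $\|W^{\cdot,r}\|_1\leq Cr^{3/2-2/\alpha}(\mathfrak E\mathfrak D)^{1/2}$. The exponent is positive for $\alpha>4/3$, so we may sum over $r$.
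\end{proof}

As a first consequence, the average player has little influence on any given bounded quantity.

\begin{corollary}\label{cor:influence}
Let $\alpha>4/3$. Let $w$ be a mild solution with $w(T)=0$, and assume that the drift of $w(t,X_t)$ is bounded by $1$. Then
\[
\avg\E\int_0^T|D_iw(t,X_t)|\,dt\leq CN^{-\frac{3\alpha-4}{4\alpha-4}}.
\]
\end{corollary}

\begin{proof}
Take $w^i=w$ for all $i$, $\lambda=0$, $\Theta\equiv a_0$, and $\delta=1$. Then $\mathfrak D\leq C$. Since $|w(t,X_t)|\leq T$, inequality \eqref{eq:energy} allows us to take $\mathfrak E=C$. The $\tilde\zeta^i_s$ are independent and centered, so Bessel's inequality gives
\[
\sum_i|\E_t[\Delta_sw_t\,\tilde\zeta^i_s]|^2\leq Cs^{-2/\alpha}\E_t|\Delta_sw_t|^2.
\]
By \eqref{eq:score} and Proposition~\ref{prop:grad}, the quantity to be estimated is at most $C(N^{-1/2}s^{1/2-1/\alpha}+s^{3/2-2/\alpha}+s^{1-1/\alpha})$. The third term is smaller than the second, and we choose $s=s_*N^{-\alpha/(2\alpha-2)}$.
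\end{proof}

\section{Convergence of approximate equilibria for $\alpha>4/3$}\label{sec:main}

Below, $\cK$ denotes a closed ball of $C^{(1+\alpha)/2}_b(\R^d)$ with the topology of $C^1_{\rm loc}$. It is a compact metric space. For $u\in L^1(0,T;\cK)$ and a flow of measures $m$, let
\[
\Psi_t(u,m)=K_{T-t}*G(\cdot,m_T)+\int_t^TK_{s-t}*\big(F(\cdot,m_s)-H(\cdot,Du(s))\big)\,ds.
\]
As in the Brownian case \cite{CDL,La}, we must allow the limit to be random.

\begin{definition}\label{def:weak}
A \emph{weak solution} of \eqref{eq:MFG} is a random element $(u,m)$ of $L^1(0,T;\cK)\times C([0,T],\mP)$, for some $\cK$, with the following two properties.
\begin{enumerate}[label=(\roman*)]
\item Almost surely, $m$ starts from $m_0$ and solves the second equation of \eqref{eq:MFG} in the sense of distributions.
\item For a.e.\ $t$ and all $y$, we have $u(t,y)=\E\big[\Psi_t(u,m)(y)\,\big|\,(u,m)|_{[0,t]}\big]$.
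\end{enumerate}
\end{definition}

The deterministic weak solutions are the ordinary solutions of \eqref{eq:MFG}, with the first equation understood in the mild sense.

The counterpart of $u$ in the $N$-player game is the value function of an \emph{observer}. This is an extra player who sees everybody and is seen by nobody. Given a profile $a$, let $V(t,y,\bx)$ be the mild solution in $\R^d\times\R^{Nd}$ of
\begin{equation}\label{eq:V}
-\partial_tV-\mL_yV-\bL V-\sum_ja^j\cdot D_jV+H(y,D_yV)=F(y,m_\bx),\qquad V(T,y,\bx)=G(y,m_\bx).
\end{equation}
We put $u^N(t,y)=V(t,y,X_t)$.

\begin{theorem}\label{th:main}
Assume {\rm(L), (F)}, and {\rm(S)} with $\alpha\in(4/3,2)$, and let $m_0\in\mP$. For each $N$ consider an $\eps_N$-equilibrium of the $N$-player game, where $\eps_N\to0$.
\begin{enumerate}[label=(\alph*)]
\item As $N\to\infty$,
\[
\avg\E\int_0^T\big|a^i_t-\ha\big(X^i_t,Du^N(t,X^i_t)\big)\big|^2dt\to0,\qquad\avg\big|J^i-\E u^N(0,X^i_0)\big|\to0.
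\]
\item For some $\cK$, the sequence $(u^N,m^N)$ is tight in $L^1(0,T;\cK)\times D([0,T],\mP)$. Each of its limit points in law is a weak solution of \eqref{eq:MFG}.
\item If {\rm(M)} holds and $(\bar u,\bar m)$ is a deterministic solution of \eqref{eq:MFG}, then
\[
\avg\E\int_0^T\big|a^i_t-\ha\big(X^i_t,D\bar u(t,X^i_t)\big)\big|^2dt\to0,\qquad\sup_{t\leq T}d_0(m^N_t,\bar m_t)\to0\ \text{in probability}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Put $p^i_t=Du^N(t,X^i_t)$ and $e^i_t=a^i_t-\ha(X^i_t,p^i_t)$. Since $A$ is bounded,
\begin{equation}\label{eq:tight}
\lim_{R\to\infty}\sup_{N,i}\mathbb P\Big(\sup_{t\leq T}|X^i_t|>R\Big)=0.
\end{equation}

1) {\em Bounds for the observer.} We apply Lemma~\ref{lem:ito} to the pair consisting of $X$, started from $(t,\bx)$, and an independent copy of $Z$, started from $y$. This gives
\begin{equation}\label{eq:Vmild}
V(t,y,\bx)=\E\big[\Psi_t(u^N,m^N)(y)\,\big|\,X_t=\bx\big].
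\end{equation}
Since $|H(y,p)|\leq C(1+|p|)$, condition (K) and the singular Gr\"onwall inequality give $|V|+|D_yV|\leq C$. Convolution with $K_s$ maps $L^\infty$ to $C_b^{(1+\alpha)/2}$ with norm at most $Cs^{-(1+\alpha)/(2\alpha)}$, which is integrable. Hence $V(t,\cdot,\bx)$ belongs to a ball $\cK$ that does not depend on $N$, $t$, or $\bx$.

For $\psi\in C^\infty_c(\R^d)$ let $V_\psi=\int V\psi\,dy$, and put $g=H(y,D_yV)-F(y,m_\bx)$. Then $V_\psi$ is a mild solution in $\R^{Nd}$, and
\begin{equation}\label{eq:Vpsi}
V_\psi(t,X_t)\quad\text{has drift}\quad\int(g\psi-V\mL\psi)(t,y,X_t)\,dy.
\end{equation}
Thus this process, its drift, and its martingale part are all bounded by $C_\psi$.

2) {\em A reference drift.} Let $t_\delta=\delta(\lfloor t/\delta\rfloor-1)^+$. By step 1 and the orthogonality of martingale increments,
\[
\E\int_0^T|V_\psi(t,X_t)-V_\psi(t_\delta,X_{t_\delta})|^2dt\leq C_\psi\delta.
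\]
The topology of the compact space $\cK$ is generated by countably many test functions $\psi$. Hence
\[
\lim_{\delta\to0}\sup_N\E\int_0^T\operatorname{dist}_\cK\big(u^N(t),u^N(t_\delta)\big)\,dt=0.
\]
Let $\hat u^N(t)$ be the point nearest to $u^N(t_\delta)$ in a fine finite net of $\cK$. The path $\hat u^N$ takes values in a finite set that does not depend on $N$. It approximates $u^N$ in $L^1(0,T;\cK)$, in mean and uniformly in $N$. In particular, $(u^N)$ is tight.

Now fix $\iota\in(0,T)$. For $t\leq T$ let $\Theta(t,\cdot)$ be a mollification of $\ha(\cdot,D\hat u^N(t,\cdot))$. Then $\Theta$ is $\delta$-predictable, with values in a finite set $\cT$ of reference drifts. By \eqref{eq:tight} we can choose $\delta$, the net, and the mollifier, all independently of $N$, so that
\begin{equation}\label{eq:Theta}
\avg\E\int_0^T|\ha(X^i_t,p^i_t)-\Theta(t,X^i_t)|^2dt\leq\iota.
\end{equation}
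In what follows, $C$ does not depend on $\iota$. We write $O_\iota$ for any family $(h^i)$ of processes such that $\limsup_N\avg\E\int_0^T|h^i_t|\,dt\leq C\iota$.

3) {\em Placing the observer at the position of player $i$.} We first approximate $V$ by a finite sum of products. Let $\eta$ be a smooth even mollifier with small support. For $\ell>0$ and $z\in\ell\mathbb Z^d$ let $\eta_z=\eta(\cdot-z)$, and define
\[
\widetilde V(t,y,\bx)=\ell^d\sum_{|z|\leq1/\ell}V_{\eta_z}(t,\bx)\eta_z(y),\qquad\tilde u^i(t,\bx)=\widetilde V(t,x_i,\bx).
\]
We use the product rule $\mL_i(\phi\psi)=\phi\mL_i\psi+\psi\mL_i\phi+\Gamma_i(\phi,\psi)$, where
\[
\Gamma_i(\phi,\psi)(\bx)=\int\big(\phi(\bx+h^{(i)})-\phi(\bx)\big)\big(\psi(\bx+h^{(i)})-\psi(\bx)\big)\,\nu(dh).
\]
This last term is bounded when $\phi$ and $\psi$ are bounded and Lipschitz. Therefore $\tilde u^i$ is a mild solution. By \eqref{eq:Vpsi}, the drift of $\tilde u^i(t,X_t)$ equals
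\begin{equation}\label{eq:udrift0}
\ell^d\sum_z\eta_z(X^i_t)\int(g\eta_z-V\mL\eta_z)\,dy+\mL_y\widetilde V+a^i_t\cdot D_y\widetilde V+\ell^d\sum_z\Gamma_i\big(V_{\eta_z},\eta_z(x_i)\big).
\end{equation}

The sums over $z$ in the first three terms are Riemann sums. As $\ell\to0$, the contributions containing $\mL$ cancel, and the three terms together converge to $\eta*\eta*(g+a^i_t\cdot D_yV)$, evaluated at $y=X^i_t$. Similarly, $\widetilde V\to\eta*\eta*V$ and $D_y\widetilde V\to\eta*\eta*D_yV$. The convergence is bounded, locally uniform in $y$, and uniform in $N$, $t$, and $\bx$. The functions $V$, $D_yV$, and $g$ are uniformly H\"older in $y$, so convolution with $\eta*\eta$ changes them little if $\eta$ has small support.

Consider now the last term of \eqref{eq:udrift0}. The expression $\sum_i\E\int_0^T\Gamma_i(V_{\eta_z},V_{\eta_z})\,dt$ is the expected sum of the squared jumps of $V_{\eta_z}(t,X_t)$. By step 1 it is at most $C_\eta$. By the Cauchy--Schwarz inequality, the last term is thus at most $C_{\eta,\ell}N^{-1/2}$ in $L^1$, on average over $i$.

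Note that $g+a^i_t\cdot D_yV=\gamma(X^i_t,a^i_t,p^i_t)-L(X^i_t,a^i_t)-F(X^i_t,m^N_t)$ at $y=X^i_t$. Using \eqref{eq:tight}, we can therefore fix $\eta$ and then $\ell$, independently of $N$, so that $|\tilde u^i|\leq C$ and
\begin{gather}
\tilde u^i(t,X_t)\quad\text{has drift}\quad\gamma(X^i_t,a^i_t,p^i_t)-L(X^i_t,a^i_t)-F(X^i_t,m^i_{X_t})+O_\iota,\label{eq:udrift}\\
\E\big(|\widetilde V-V|+|D_y\widetilde V-D_yV|\big)(t,X^i_t,X_t)\leq\iota\qquad\text{for all }t,i,N.\label{eq:close}
\end{gather}

Let $\chi(t)=\min\{1,(T-t)/\iota\}$. We have $D_i\tilde u^i=D_y\widetilde V+\ell^d\sum_z\eta_z(x_i)D_iV_{\eta_z}$. Corollary~\ref{cor:influence} applies to a fixed multiple of each of the finitely many functions $\chi V_{\eta_z}$. Together with \eqref{eq:close}, it gives
\begin{equation}\label{eq:Du}
\chi(t)\big(D_i\tilde u^i(t,X_t)-p^i_t\big)=O_\iota.
\end{equation}

4) {\em Comparison with the best response.} Let $v^i$ be given by \eqref{eq:BR}, and put $w^i=\chi(v^i-\tilde u^i)$. This is a mild solution which vanishes at $T$, and $|w^i|\leq C$. Here we use that the strategies are Markov, so that $w^i$ is a function of the current state only.

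By \eqref{eq:epsNash}, both $\gamma^i$ and $\sqrt{\gamma^i}$ are $O_\iota$. By \eqref{eq:gap}, $|e^i_t|\leq C\sqrt{\gamma^i_t}+C|D_iv^i-p^i_t|$. Since $e^i$ is bounded, \eqref{eq:Du} yields
\begin{equation}\label{eq:e}
|e^i_t|\leq C|D_iw^i(t,X_t)|+O_\iota.
\end{equation}
By \eqref{eq:vdrift}, \eqref{eq:udrift}, and \eqref{eq:gap}, the drift of $(v^i-\tilde u^i)(t,X_t)$ is bounded in absolute value by $C|e^i_t|+O_\iota$. Combining this with \eqref{eq:close} at time $T$, we get
\[
\limsup_N\sup_{t\geq T-\iota}\avg\E|v^i-\tilde u^i|(t,X_t)\leq C\iota.
\]
Hence $\chi'(v^i-\tilde u^i)=O_\iota$, and the drift $f^i$ of $w^i(t,X_t)$ satisfies
\begin{equation}\label{eq:f}
|f^i_t|\leq C|e^i_t|+O_\iota.
\end{equation}

5) {\em Proof of} (a). We use the norms $\|\cdot\|_p$ with $\lambda\geq1/s_*$. We write $\varrho$ for any quantity with $\limsup_N\varrho\leq C_\lambda\iota$. The constants $C$ do not depend on $\lambda$. By \eqref{eq:energy} and \eqref{eq:f}, for all $s>0$,
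\[
\|\Delta_sw\|_2^2+(1-e^{-\lambda s})\|w\|_2^2\leq s\big(C\|w\|_2\|e\|_2+\varrho\big).
\]
Dividing by $s$ and letting $s\to0$, we find that $\lambda\|w\|_2^2\leq C\lambda^{-1}\|e\|_2^2+\varrho$. We insert this bound into the right-hand side above and recall \eqref{eq:Theta}. It follows that Proposition~\ref{prop:grad} applies with
\[
\mathfrak E=C\lambda^{-1}\|e\|_2^2+\varrho,\qquad\mathfrak D\leq2\|e\|_2^2+\varrho.
\]
Take $s=1/\lambda$. By \eqref{eq:e}, \eqref{eq:f}, and the proposition, we have $|e^i|\leq\Pi^i+\Sigma^i$, where
\[
\Pi^i_t=C|S^i_s|+C\,\E_t\int_0^{s\wedge(T-t)}r^{-1/\alpha}|e^i_{t+r}|\,dr,\qquad\Sigma^i\geq0,\qquad\|\Sigma\|_1\leq C(\mathfrak E\mathfrak D)^{1/2}+\varrho.
\]
By \eqref{eq:score} and the inequalities of Minkowski and Young,
\begin{align*}
\|\Pi\|_2^2&\leq Cs^{1-2/\alpha}\mathfrak E+Cs^{2-2/\alpha}\|e\|_2^2\leq C\lambda^{2/\alpha-2}\|e\|_2^2+\varrho,\\
\|\Sigma\|_1&\leq C(\lambda^{1/2}\mathfrak E+\lambda^{-1/2}\mathfrak D)+\varrho\leq C\lambda^{-1/2}\|e\|_2^2+\varrho.
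\end{align*}
Since $e^i$ is bounded, the inequality $|e^i|^2\leq|e^i|\Pi^i+|e^i|\Sigma^i$ implies that $|e^i|^2\leq(\Pi^i)^2+C\Sigma^i$. Therefore
\[
\|e\|_2^2\leq C\big(\lambda^{2/\alpha-2}+\lambda^{-1/2}\big)\|e\|_2^2+\varrho.
\]
We fix $\lambda$, independently of $\iota$, so that the coefficient on the right is at most $1/2$. Then $\limsup_N\|e\|_2^2\leq C_\lambda\iota$. The family $e$ does not depend on $\iota$, so $\|e\|_2\to0$. This is the first limit in (a). The second follows by integrating \eqref{eq:udrift} over $[0,T]$, using \eqref{eq:gap} and \eqref{eq:close}, and letting $\iota\to0$.

6) {\em Proof of} (b). Let $\phi\in C^\infty_c(\R^d)$. The process $\langle\phi,m^N_t\rangle$ has a bounded drift and a martingale part of variance $O(1/N)$. In view of \eqref{eq:tight}, the sequence $(m^N)$ is tight and its limit points are continuous. Tightness of $(u^N)$ was shown in step 2. Let $(u,m)$ be a limit point of $(u^N,m^N)$.

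By (a), the drift of $\langle\phi,m^N_t\rangle$ equals $\langle\mL\phi+\ha(\cdot,Du^N(t))\cdot D\phi,m^N_t\rangle$, up to an error that tends to zero in $L^1$. Passing to the limit, we obtain property (i).

Let $t<t'<t''$, and let $\Xi$ be a bounded continuous function of the restriction of the paths to $[0,t]$. By \eqref{eq:Vmild} and the Markov property,
\[
\E\Big[\Xi(u^N,m^N)\int_{t'}^{t''}\big(u^N(r,y)-\Psi_r(u^N,m^N)(y)\big)\,dr\Big]=0.
\]
The functional under the expectation is bounded, and it is continuous at every pair whose second component is continuous. The identity thus holds for $(u,m)$ as well. Hence, for a.e.\ $r$, the difference $u(r,y)-\Psi_r(u,m)(y)$ has conditional mean zero given $(u,m)|_{[0,t]}$, for all rational $t<r$. Letting $t\uparrow r$, we get the same given $(u,m)|_{[0,r]}$. By Lebesgue differentiation from the left, $u(r,y)$ is measurable with respect to $u|_{[0,r]}$ for a.e.\ $r$. This proves (ii).

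7) {\em Proof of} (c). This is the Lasry--Lions argument \cite{LL}. Put $\bar a=\ha(\cdot,D\bar u)$, which is bounded and continuous in $x$. The linear Fokker--Planck equation with drift $\bar a$ and initial value $m_0$ has only one solution in $C([0,T],\mP)$. To see this, test it with mollified mild solutions of the backward equation.

Let $Y$ be independent of $X$ and solve $dY=\bar a(t,Y)\,dt+dZ$, $Y_0\sim m_0$. Then $Y_t\sim\bar m_t$. Define
\begin{gather*}
\mathcal C(m;m')=\int_0^T\langle F(\cdot,m_t),m'_t\rangle\,dt+\langle G(\cdot,m_T),m'_T\rangle,\\
\bar L=\E\int_0^TL(Y_t,\bar a(t,Y_t))\,dt,\qquad L^N=\avg\E\int_0^TL(X^i_t,a^i_t)\,dt.
\end{gather*}
We use (a), the convergence $d_0(m^N_0,m_0)\to0$, and Lemma~\ref{lem:ito} for $V(t,Y_t,X_t)$. They give
\[
L^N+\E\,\mathcal C(m^N;m^N)=\E V(0,Y_0,X_0)+o(1)\leq\bar L+\E\,\mathcal C(m^N;\bar m)+o(1).
\]
Lemma~\ref{lem:ito}, applied to $\bar u(t,X^i_t)$ and to $\bar u(t,Y_t)$, gives
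\[
L^N+\E\,\mathcal C(\bar m;m^N)=\bar L+\mathcal C(\bar m;\bar m)+\avg\E\int_0^T\gamma\big(X^i_t,a^i_t,D\bar u(t,X^i_t)\big)\,dt.
\]
We subtract the two relations and use (M). It follows that the last term tends to zero, and \eqref{eq:gap} gives the first limit in (c). As in step 6, every limit point of $(m^N)$ then solves the Fokker--Planck equation with drift $\bar a$, so it equals $\bar m$.
\end{proof}

\section{Failure of convergence for $\alpha<4/3$}\label{sec:counter}

Assume (S). Let $m_0$ be the standard Gaussian measure, and let
\begin{equation}\label{eq:example}
A=[-1,1]^d,\qquad L(a)=\frac{|a|^2}2+\frac{a_1^3}{12},\qquad F=0,\qquad G(x,m)=\Lambda\int\sin y_1\,m(dy),
\end{equation}
where the subscript $1$ denotes the first coordinate. Conditions (L), (F), and (M) hold. So does (U), with $U(t,x,m)=e^{t-T}G(x,m)$.

The data do not depend on $x$. By Gr\"onwall's inequality, every weak solution of \eqref{eq:MFG} therefore has $Du=0$. Since $\ha(0)=0$, its flow of measures is $\bar m_t=K_t*m_0$. By Theorem~\ref{th:nash}, the exact equilibria converge to $\bar m$.

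\begin{theorem}\label{th:counter}
Let $\alpha\in(1,4/3)$, $d\geq1$, and $T>0$. If $\Lambda$ is large enough, then the game \eqref{eq:example} has symmetric $\eps_N$-equilibria, with $\eps_N\to0$, such that
\[
\sup_{t\leq T}d_0\big(m^N_t,\ \bar m_t*\delta_{t\mathbf v}\big)\to0\quad\text{in probability},
\]
where $\mathbf v\neq0$ is a fixed vector. In particular, the limit is not the flow of any weak solution of \eqref{eq:MFG}.
\end{theorem}

In these equilibria each player uses a rapidly oscillating control with nonzero mean. A deviation disturbs one high Fourier mode of the empirical measure. By small corrections of their controls, the players pass this disturbance through finitely many slower modes, until it reaches the terminal cost. The resulting charge makes the oscillating control optimal in the limit.

\begin{proof}
The strategies will involve only the first coordinates, and we will allow arbitrary adapted deviations. Controls in the other directions only add to the cost. We may therefore assume that $d=1$.

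1) {\em Parameters.} Since $\alpha<4/3$, we can choose $b$ and $\rho$ with
\[
\frac1{2-\alpha}<b<\frac2\alpha,\qquad\frac{\alpha b}2<\rho<1.
\]
Put $\vartheta=\frac12((2-\alpha)b-1)>0$, and fix an integer $I\geq2$ with $\alpha b\rho^{I-1}\leq\vartheta$. For $1\leq k\leq I$ let
\[
n_k=N^{b\rho^{k-1}},\qquad\omega_k=n_k^\alpha,\qquad B_k=\tfrac14N^{\rho^{k-1}}.
\]
Then $n_1\gg\dots\gg n_I\gg1$, and a comparison of exponents gives
\begin{equation}\label{eq:param}
\frac{B_k}{n_k\sqrt N}\leq N^{-\vartheta}\omega_k^{-1/2},\qquad\frac{\omega_k^{1/2}}{B_{k+1}}\to0\quad(k<I),\qquad\omega_I\leq N^{\vartheta}.
\end{equation}
Let $h(x)=\ha(\frac14\cos x)$, which is the minimizer of $L(a)+\frac14a\cos x$. Then $|h|\leq\frac12$ and $h+\frac14h^2=-\frac14\cos x$. Hence the mean value $\bar h$ of $h$ over a period is negative. We take $\mathbf v=\bar h$, and we denote the mean value of $h(x)\cos x$ by $c_1$.

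The function $\phi_t(x)=e^{t-T}\sin(x+\bar h(T-t))$ solves $\partial_t\phi+\bar h\phi'+\mL\phi=0$. We put $\psi_k(x)=\cos(n_kx)$ for $k\leq I$, and $\psi_{I+1}=\phi_t'$, $B_{I+1}=\Lambda$.

2) {\em The strategies.} Define the following functions of $(t,\bx)$:
\begin{align*}
y_k&=B_k\Big(\frac{\langle\sin(n_k\cdot),m_\bx\rangle}{n_k}-\mathbf 1_{\{k=1\}}\,c_1\frac{1-e^{-\omega_1t}}{\omega_1}\Big),\qquad k\leq I,\\
y_{I+1}&=\Lambda\big(\langle\phi_t,m_\bx\rangle-\langle\phi_0,m_0\rangle\big).
\end{align*}
Player $j$ uses $a^j(t,\bx)=\mathfrak a(x_j)$, where $\mathfrak a=h(n_1\cdot)+\sum_{k=1}^{I+1}\lambda_k\psi_k$. The coefficients $\lambda_k=\lambda_k(t,\bx)$ are determined by
\begin{equation}\label{eq:design}
\begin{gathered}
\langle\mathfrak a\psi_1,m_\bx\rangle=c_1,\qquad B_k\langle\mathfrak a\psi_k,m_\bx\rangle=\omega_{k-1}y_{k-1}\quad(2\leq k\leq I),\\
\Lambda\langle(\mathfrak a-\bar h)\psi_{I+1},m_\bx\rangle=\omega_Iy_I.
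\end{gathered}
\end{equation}
This is a linear system with matrix $\mathbb G_{kl}=\langle\psi_k\psi_l,m_\bx\rangle$. Let $\mathcal O$ be the relatively open set of those $(t,\bx)$ for which $\mathbb G$ is invertible and the solution satisfies $\sum_k|\lambda_k|<\frac12$. Outside $\mathcal O$ we set all $\lambda_k=0$. This defines a symmetric profile with values in $[-1,1]$.

Suppose now that player $i$ uses an arbitrary adapted control $\beta_t\in[-1,1]$, while the others follow the profile. We keep the notation $a^i_t=a^i(t,X_t)$ for the prescribed control, so that $\beta=a^i$ means no deviation. For random processes, $o(1)$ will mean that the supremum over time tends to zero in probability, uniformly in $i$ and $\beta$.

3) {\em Fourier modes.} We use the following fact. Let $M$ be a martingale with jumps bounded by $\sigma$ and with $d\langle M\rangle_t\leq\omega\sigma^2dt$, where $1\leq\omega\leq N^C$. Then, with probability tending to one,
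\begin{equation}\label{eq:OU}
\sup_{t\leq T}\Big|\int_0^te^{-\omega(t-s)}\,dM_s\Big|\leq\sigma\log^2N.
\end{equation}
Indeed, by Freedman's inequality \cite{Fr}, on a given interval of length $1/\omega$ the martingale moves farther than $x\sigma$ from its initial value with probability at most $2\exp(-x^2/(2+2x))$. We take $x$ to be a large multiple of $\log N$, use a union bound over the intervals, and integrate by parts on each of them.

Let $\widehat m_t(n)=\langle e^{\mathrm in\cdot},m^N_t\rangle$, where $1\leq n\leq N^C$. The drift of this process is $-n^\alpha\widehat m_t(n)$ plus a term of modulus at most $n$. Its martingale part satisfies the conditions above with $\omega=n^\alpha$ and $\sigma=CN^{-1/2}$. Therefore
\begin{equation}\label{eq:modes}
|\widehat m_t(n)|\leq\max\{e^{-n^2/2},n^{1-\alpha}\}+o(1).
\end{equation}
The same computation for a single player gives
\begin{equation}\label{eq:single}
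\big|\E_{t-r}\,e^{\mathrm inX^j_t}\big|\leq e^{-n^\alpha r}+n^{1-\alpha},\qquad0\leq r\leq t.
\end{equation}
By \eqref{eq:modes}, the off-diagonal entries of $\mathbb G$ are $o(1)$, and $\mathbb G_{kk}=\frac12+o(1)$ for $k\leq I$. The case $n=2$ gives
\[
\mathbb G_{I+1,I+1}\geq g_0-o(1),\qquad g_0=\tfrac12e^{-2T}(1-2^{1-\alpha}).
\]
Approximating $h$ uniformly by trigonometric polynomials, we also get
\begin{equation}\label{eq:cross}
\begin{gathered}
\langle h(n_1\cdot)\psi_1,m^N_t\rangle=c_1+o(1),\qquad\langle h(n_1\cdot)\psi_k,m^N_t\rangle=o(1)\quad(2\leq k\leq I),\\
\langle(h(n_1\cdot)-\bar h)\psi_{I+1},m^N_t\rangle=o(1).
\end{gathered}
\end{equation}
We fix $\Lambda\geq4/g_0$.

4) {\em The process stays in $\mathcal O$.} Let $\tau$ be the minimum of $T$ and the first exit time of $(t,X_t)$ from $\mathcal O$. Put $\omega_0y_0=0$ and $\omega_{I+1}=0$. By \eqref{eq:design}, before $\tau$ the process $y_k(t,X_t)$ has drift
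\[
\omega_{k-1}y_{k-1}-\omega_ky_k+\frac{B_k}N(\beta_t-a^i_t)\psi_k(X^i_t),\qquad1\leq k\leq I+1.
\]
Hence the partial sums $Y_k=y_1+\dots+y_k$, with $Y_0=0$, satisfy on $[0,\tau]$
\begin{equation}\label{eq:cascade}
dY_k=\big(-\omega_k(Y_k-Y_{k-1})+\pi_k\big)\,dt+dM_k,\qquad\pi_k=\tfrac14(\beta_t-a^i_t)\cos(n_1X^i_t)+O(N^{\rho-1}).
\end{equation}
For large $N$ we have $|\pi_k|\leq1$.

Let $k\leq I$. By \eqref{eq:param}, the martingale $M_k$ satisfies the conditions for \eqref{eq:OU} with $\omega=\omega_k$ and $\sigma=CN^{-\vartheta}\omega_k^{-1/2}$. Since $m_0$ is symmetric, we also have $\E Y_k(0)^2\leq\sigma^2$. We solve \eqref{eq:cascade} by variation of constants and use induction on $k$. With probability tending to one, this gives
\begin{equation}\label{eq:Ybound}
\sup_{t\leq\tau}|Y_k|\leq C\big(\omega_k^{-1}+N^{-\vartheta}\omega_k^{-1/2}\log^2N\big),\qquad k\leq I.
\end{equation}
By \eqref{eq:param} it follows that $\omega_ky_k/B_{k+1}=o(1)$ on $[0,\tau]$ for $k<I$, and that $\omega_IY_{I-1}=o(1)$. The variation of constants formula for $Y_I$ then yields
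\[
\omega_Iy_I=\xi_t+o(1)\quad\text{on }[0,\tau],\qquad\text{where}\quad\xi_t=\omega_I\int_0^te^{-\omega_I(t-s)}\pi_I(s)\,ds.
\]
The process $\xi$ is bounded by $1$ and is $2\omega_I$-Lipschitz. Using step 3, we can now solve \eqref{eq:design} on $[0,\tau]$:
\begin{equation}\label{eq:lambda}
\lambda_k=o(1)\quad(k\leq I),\qquad\lambda_{I+1}=\frac{\xi_t}{\Lambda\,\mathbb G_{I+1,I+1}}+o(1).
\end{equation}
In particular $\sum_k|\lambda_k|\leq\frac14+o(1)$, also at the time $\tau$ itself. So $(\tau,X_\tau)\in\mathcal O$ with probability tending to one. On this event $\tau=T$, because $\mathcal O$ is open and $X$ is right-continuous.

5) {\em Averaging.} Let $g$ be continuous and $2\pi$-periodic with mean zero, and let $\psi$ be either $1$ or $\phi_t'$. Let $\tilde\xi$ be adapted, bounded by $C$, and $C\omega_I$-Lipschitz. We claim that
\begin{equation}\label{eq:average}
\E\int_0^T\tilde\xi_t\,g(n_1X^j_t)\,\psi(X^j_t)\,dt\to0,
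\end{equation}
uniformly in $i$, $j$, and $\beta$. Let $r=(\omega_1\omega_I)^{-1/2}$, so that $\omega_Ir\to0$ and $\omega_1r\to\infty$. We may replace $\tilde\xi_t$ by $\tilde\xi_{t-r}$, and $g$ by a trigonometric polynomial with mean zero. The claim then follows from \eqref{eq:single}. Expanding the square and using \eqref{eq:single} in the same way, we see that $\int_0^tg(n_1X^j_s)\,ds\to0$ in $L^2$ for each $t$. These integrals are uniformly Lipschitz in $t$, so they are $o(1)$.

The process $\mathbb G_{I+1,I+1}$ has a bounded drift, and its martingale part is $o(1)$. By \eqref{eq:lambda}, we thus have $\lambda_{I+1}=\tilde\xi_t+o(1)$ for a process $\tilde\xi$ as above. Hence
\begin{equation}\label{eq:control}
a^j_t=h(n_1X^j_t)+\tilde\xi_t\,\phi_t'(X^j_t)+o(1).
\end{equation}

6) {\em The cost of player $i$.} Both $Y_{I+1}(0)$ and $M_{I+1}$ are $o(1)$. By \eqref{eq:cascade} with $k=I+1$, and by \eqref{eq:Ybound},
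\[
G(X^i_T,m^i_{X_T})-\Lambda\langle\phi_0,m_0\rangle=Y_{I+1}(T)-Y_I(T)+O(1/N)=\frac14\int_0^T(\beta_t-a^i_t)\cos(n_1X^i_t)\,dt+o(1).
\]
The left-hand side and the integral are bounded, so we may take expectations. We insert \eqref{eq:control} and remove the term containing $\tilde\xi$ by \eqref{eq:average}. The cost of player $i$ becomes
\[
\Lambda\langle\phi_0,m_0\rangle+\E\int_0^T\Big[L(\beta_t)+\frac14\big(\beta_t-h(n_1X^i_t)\big)\cos(n_1X^i_t)\Big]dt+o(1).
\]
By the definition of $h$, the integrand is at least $L(h(n_1X^i_t))$. By \eqref{eq:average}, the cost is therefore at least
\begin{equation}\label{eq:value}
\Lambda\langle\phi_0,m_0\rangle+\frac T{2\pi}\int_0^{2\pi}L(h(x))\,dx+o(1),
\end{equation}
uniformly in $i$ and $\beta$.

If there is no deviation, then all $\pi_k$ vanish. Hence $\xi=0$, and \eqref{eq:lambda} gives $a^j_t=h(n_1X^j_t)+o(1)$ for all $j$. The cost is then equal to \eqref{eq:value}. This shows that the profile is an $\eps_N$-equilibrium with $\eps_N\to0$. Finally, by step 5 we have $X^j_t=X^j_0+\bar ht+Z^j_t+o(1)$ for each $j$, and the law of large numbers identifies the limit of $m^N$.
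\end{proof}

\end{document}
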